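\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\bB}{\mathfrak{B}}

\title{Optimal Stream Summaries for $k$-Center with Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $k$-center with $z$ outliers, we must cover all but $z$ input points by $k$
balls of the smallest possible radius. For general metrics, the best known
one-pass algorithm, due to McCutchen and Khuller (2008), is a
$(4+\eps)$-approximation in $O_\eps(kz)$ space. We give a deterministic,
polynomial-time, one-pass $(2+\eps)$-approximation in $O_\eps(kz)$ space. Both
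the ratio and the space are optimal. A ratio below $2$ is known to need space
linear in the number $n$ of points, and we prove that, for $k\ge3$, every ratio
below $3$ needs $\Omega(kz)$ bits, even with randomization.

We then show that $3$ is exactly the ratio at which the product $kz$ stops being
necessary: there is a randomized one-pass $(3+\eps)$-approximation in space
$O_\eps(z+\operatorname{poly}(k,\log n))$. Thus, once $z$ exceeds a fixed
polynomial in $k$ and $\log n$, the space complexity has three regimes, $n$,
$kz$, and $z$, with thresholds at the ratios $2$ and $3$. Neither algorithm uses
extra centers or extra outliers.
\end{abstract}

\section{Introduction}

The $k$-center problem asks for $k$ input points such that every input point is
close to one of them. One stray point can determine the optimum, so Charikar et
al.~\cite{CKMN01} proposed the version in which any $z$ points may be left
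unserved. Offline, this version admits a $2$-approximation~\cite{CGK16}, just as
$k$-center does~\cite{HS85}, and doing better is NP-hard.

In streaming, the two problems have not been on an equal footing. For $k$-center,
one pass and $O_\eps(k)$ space give a $(2+\eps)$-approximation~\cite{Guh09,MK08},
and a ratio below $2$ needs $\Omega(n)$ space~\cite{Guh09}. With outliers,
McCutchen and Khuller~\cite{MK08} obtain ratio $4+\eps$ in $O(kz/\eps)$ space.
Their method underlies Kale's~\cite{Kal19} stream summaries for matroid and
knapsack center with outliers. As far as we know, better ratios have been obtained
only for restricted metrics or by relaxing the bound on the centers or the
outliers. Two basic questions remain. What is the best ratio achievable in one
pass? And must a summary keep about $z$ points for each of the $k$ clusters,
although there are only $z$ outliers in all?

We answer both questions. The best ratio is $2+\eps$, and it is achieved
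deterministically and in polynomial time (Theorem~\ref{thm:two}). Space $kz$ is
necessary for every ratio below $3$ (Theorem~\ref{thm:lb}), but for no ratio above
$3$ (Theorem~\ref{thm:three}). For a fixed ratio $\alpha$ and $k\ge3$, the bounds
are as follows.

\begin{center}
\begin{tabular}{c|c|c}
ratio & lower bound (bits) & upper bound (words)\\ \hline
$1\le\alpha<2$ & $\Omega(n-k-z)$, from \cite{Guh09} & $O(n)$, trivial\\
$2<\alpha<3$ & $\Omega(kz)$ & $O(kz)$\\
$\alpha>3$ & $\Omega(z)$ & $O(z+(k+\log n)^{22})$
\end{tabular}
\end{center}

The last row is tight when $z\ge(k+\log n)^{22}$. We have not optimized this
exponent, and we do not determine the space needed above ratio $3$ for smaller
$z$. The algorithm in that row has polynomial update time, but its postprocessing
is exponential in $k$.

\subsection*{Techniques}

Let $\tau$ be a guess for the optimum cost. Without outliers, one keeps a maximal
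set of \emph{pivots} that are pairwise more than $2\tau$ apart, forgets every other
point, and opens the pivots. With outliers, opening a pivot may waste a center.
McCutchen and Khuller therefore wait until a pivot has $z+1$ points near it. One of
these is served by the optimum, but the pivot itself need not be, and this doubles
the radius. We keep $z+1$ disjoint \emph{layers} of pivots and forget a point only
if every layer covers it. Some layer contains no outlier. Opening it covers all
forgotten points within $2\tau$ and wastes nothing, and what remains is an offline
problem on stored points. Peeling off $z+1$ summaries to tolerate $z$ outliers is
an idea that Agarwal, Har-Peled, and Yu~\cite{AHY08} used for geometric shape
fitting.

Our lower bound hides one point of an optimum cluster in a group of outliers. That
point decides which group may be left unserved, and it can be any of $\Omega(kz)$
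points. At radius $3\tau$, however, the center of that cluster covers the
surrounding outliers too. Our second algorithm turns this observation into a
dichotomy. Suppose some point covers, at radius $3\tau$, an entire cluster and a
$1/\operatorname{poly}(k,\log n)$ fraction of $z$ outliers. Then we have slack in
the number of outliers, and the slack pays for the error of random sampling. If
there is no such point, then outliers and clusters barely touch, and one layer of
pivots with exact counters is enough. The main difficulty is that the point
providing the slack may look like many others when it arrives, and so be forgotten.
We store substitutes for the optimum centers, and we prove by a coupling argument
that whenever exact counting goes wrong, a point that we did store provides the
slack.

\subsection*{Related Work}

Offline, the first result for the problem was a $3$-approximation~\cite{CKMN01},
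and Chakrabarty, Goyal, and Krishnaswamy~\cite{CGK16} obtained ratio $2$ by linear
programming. Our offline step builds on the work of Harris et al.~\cite{HPST17}
and of Chakrabarty and Negahbani~\cite{CN18}.

\paragraph*{Streaming}
The first constant ratio for $k$-center is due to Charikar et al.~\cite{CCFM97}.
Charikar, O'Callaghan, and Panigrahy~\cite{COP03} handle outliers by sampling, at
the price of discarding slightly more than $z$ points. In doubling dimension $D$,
Ceccarello, Pietracaprina, and Pucci~\cite{CPP19} obtain ratio $3+\eps$ in space
$(k+z)\cdot O(1/\eps)^D$, and de Berg, Biabani, and Monemizadeh~\cite{BBM23}
maintain coresets of the optimal size $O(k/\eps^D+z)$ for constant $D$. These
bounds say nothing about general metrics, where $D$ can be $\log n$. For
constraints on the set of centers, see~\cite{Kal19,CKR20,GLJC25}.

\paragraph*{Sliding windows}
When points expire, lower bounds proportional to $kz$ are known for deterministic
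$(1+\eps)$-approximation~\cite{BMZ21,BBM23}. Our lower bound needs only
insertions. Without outliers, Giliberti, Hajiaghayi, and Monemizadeh~\cite{GHM26}
recently showed that $4+\eps$ is the best ratio in space independent of the window
length.

\subsubsection*{Organization of the Paper}
Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:lb} proves the lower
bounds. Sections~\ref{sec:two} and~\ref{sec:three} give the two algorithms for a
fixed guess, and Section~\ref{sec:guess} removes the guess. The offline subroutine
is in Appendix~\ref{sec:offline}.

\section{Preliminaries}\label{sec:prelim}

We are given integers $k,z\ge1$ and a stream $E$ of at most $n$ points of a metric
space, whose distance function $d$ is available through an oracle. The stream is
fixed in advance, and the randomized algorithm knows $n$. A \emph{word} holds a
point, a distance, or an integer of $O(\log n)$ bits. For a set $S$, let
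$\bB(S,\rho)=\{e\in E:d(e,S)\le\rho\}$; we write $\bB(s,\rho)$ if $S=\{s\}$. A
solution is a set $S\subseteq E$ of at most $k$ points, and its cost is the least
$\rho$ with $|E\setminus\bB(S,\rho)|\le z$. The minimum cost is $\opt$. We assume
$|E|>k+z$, as otherwise $\opt=0$ and the problem is trivial.

For a guess $\tau>0$, two points are \emph{neighbors} if their distance is at most
$2\tau$. In particular, a point is its own neighbor. A set is \emph{separated} if
no two distinct elements of it are neighbors. When $\tau\ge\opt$, we fix for the
analysis a partition of $E$ into a set $O$ of at most $z$ \emph{outliers} and at
most $k$ \emph{clusters}, where each cluster $C$ has a center $s\in C$ with
$C\subseteq\bB(s,\tau)$. Points of clusters are \emph{inliers}. Any two points of a
cluster are neighbors, so a separated set has at most one point in each cluster.

An \emph{$\alpha$-test} is a one-pass algorithm that is given $\tau$, either aborts
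or returns a solution, and has two properties.
\begin{itemize}
\item[(T1)] It does not return a solution of cost more than $\alpha\tau$.
\item[(T2)] If $\tau\ge\opt$, it does not abort.
\end{itemize}
A randomized test may violate (T1) with probability $n^{-10}$ and (T2) with
probability $1/10$. The input of a test may contain several copies of a point,
which are treated as distinct elements at distance $0$.

\section{Space Lower Bound for Ratios Below Three}\label{sec:lb}

In the \textsc{index} problem, Alice has $N$ bits and sends one message to Bob, who
must report the bit at a position that only he knows. Success probability $3/4$
requires a message of at least $2N/11$ bits (see \cite[Section~3]{Kal19}). In our
reductions, both players know the ambient metric, and only the set of points that
appear in the stream depends on their inputs. So both can simulate the oracle.

\subsection*{Reduction from \textsc{index} to $k$-Center with Outliers}

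\begin{theorem}\label{thm:lb}
Let $k\ge3$. A one-pass algorithm that returns a solution of cost less than
$3\opt$ with probability at least $3/4$ uses at least
$\frac2{11}\lfloor\frac{k-1}2\rfloor z$ bits, even on streams of $O(kz)$ points.
\end{theorem}

\begin{proof}
Let $m=\lfloor(k-1)/2\rfloor$. We build a graph out of $2m$ disjoint \emph{blocks}
$(i,t)$, for $i\in[m]$ and $t\in\{0,1\}$. Block $(i,t)$ consists of
\begin{itemize}
\item vertices $u_{j,b}$ for $j\in[z]$ and $b\in\{0,1\}$;
\item a hub $a_0$ joined to all of these vertices and, for each $j\in[z]$, a hub
$a_j$ joined to all of them except $u_{j,t}$;
\item for each $j\in[z]$, a clique $D_j$ on $z+1$ vertices, each joined to
$u_{j,t}$.
\end{itemize}
If $k$ is even, we add an extra isolated clique on $z+1$ vertices. The metric is
the graph distance truncated at $3$.

Alice has bits $x_{ij}$ for $i\in[m]$ and $j\in[z]$. For each of them, she streams
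the vertex $u_{j,x_{ij}}$ in both blocks $(i,0)$ and $(i,1)$. She then sends the
memory state. Bob, holding the position $(i,j)$, streams $a_j$ and $D_j$ in blocks
$(i,0)$ and $(i,1)$, the hub $a_0$ in every other block, and the extra clique if
there is one. Put $t=x_{ij}$.

Open the streamed hub in every block except $(i,t)$, one vertex in each of the two
streamed copies of $D_j$, and one vertex in the extra clique if there is one. These
are $k$ centers. The only points at distance more than $1$ from them lie in block
$(i,t)$: they are the hub and Alice's $z-1$ points other than $u_{j,t}$. Hence
$\opt=1$.

Now divide the stream into $k$ parts. The streamed points of each block form one
part, except that block $(i,1-t)$ is split into $D_j$ and the rest. The extra
clique is also a part. In block $(i,1-t)$, the vertices outside $D_j$ that are
within distance $2$ of it are $u_{j,1-t}$ and the hubs other than $a_j$, and none
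of these is streamed. So different parts are at distance $3$. Every part has more
than $z$ points, so a solution of cost less than $3$ has exactly one center in each
part. It thus has one center in block $(i,t)$ and two in block $(i,1-t)$, and Bob
learns $t$.
\end{proof}

\begin{remark}
The other two lower bounds in the table are simpler. In both, Alice has bits
$x_1,\dots,x_N$ and streams the points $u_{j,x_j}$, and Bob has a position $j$.

For ratios below $2$, we pad the argument of Guha~\cite{Guh09}. Let $N=n-k-z\ge2$.
The points $u_{j,b}$ are pairwise at distance $1$. Bob streams a point at distance
$1$ from $u_{j,0}$ and $u_{j,1}$, and $k+z-1$ further points. All unspecified
distances are $2$. A solution of cost $1$ must consist of $u_{j,x_j}$ and $k-1$ of
the further points.

For an arbitrary ratio $\alpha$, let $N=z$. Bob streams points $v_{j,0}$ and
$v_{j,1}$, where $d(u_{j,b},v_{j,b})=1$, and $k-1$ groups of $z+1$ points with
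distance $1$ inside each group. All unspecified distances are $\alpha+1$. Then
$\opt=1$, and a solution of cost at most $\alpha$ has a center in each group and
its last center in $\{u_{j,x_j},v_{j,x_j}\}$.
\end{remark}

\section{Ratio Two with Outliers}\label{sec:two}

The optimum centers need not survive in a summary, so we need an offline algorithm
that does not refer to them. The following lemma is proved in
Appendix~\ref{sec:offline}.

\begin{lemma}\label{lem:cover}
There is a deterministic procedure $\textsc{Cover}(F,k',z')$, running in polynomial
time and $O(|F|)$ words, that either fails or returns $S\subseteq F$ with
$|S|\le k'$ and $|F\setminus\bB(S,2\tau)|\le z'$. It does not fail if $F$ is the
union of a set of at most $z'$ points and at most $k'$ sets of mutual neighbors.
\end{lemma}

By convention, the procedure fails if $k'<0$ or $z'<0$. Algorithm~\ref{alg:layers}
puts each arriving point into the first layer that does not cover it. At the end,
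it tries to complete each layer to a solution.

\begin{algorithm}[ht]
\caption{A $2$-test.}\label{alg:layers}
\begin{algorithmic}[1]
\State $P_1,\dots,P_{z+1}\gets\emptyset$.
\For{each arriving point $e$}
  \If{some layer $P_j$ contains no neighbor of $e$}
    \State Add $e$ to the first such layer.
  \EndIf
  \State Abort if $\sum_j|P_j|>k(z+1)+z$.\label{line:size}
\EndFor
\For{$j=1,\dots,z+1$}
  \State $F_j\gets(P_1\cup\dots\cup P_{z+1})\setminus\bB(P_j,2\tau)$.
  \State If $\textsc{Cover}(F_j,k-|P_j|,z)$ returns a set $S$, return $P_j\cup S$.
\EndFor
\State Abort.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:twotest}
Algorithm~\ref{alg:layers} is a deterministic polynomial-time $2$-test that uses
$O(kz)$ words.
\end{theorem}

\begin{proof}
Line~\ref{line:size} and Lemma~\ref{lem:cover} give the bounds on space and time. A
point that is not stored has a neighbor in every layer. Therefore
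$F_j=E\setminus\bB(P_j,2\tau)$ for every $j$, and a returned set has cost at most
$2\tau$.

Suppose $\tau\ge\opt$. Each layer is separated, so it has at most $k$ inliers. The
layers are disjoint, so together they have at most $z$ outliers. Thus
Line~\ref{line:size} does not abort, and some layer $P_j$ has no outlier. The points
of this layer lie in $|P_j|$ different clusters, all of which are contained in
$\bB(P_j,2\tau)$. So $F_j$ consists of outliers and of points from at most
$k-|P_j|$ clusters, and the call to \textsc{Cover} succeeds.
\end{proof}

\section{Ratio Three in Smaller Space}\label{sec:three}

Set
\[
\ell=\lceil2000\ln n\rceil,\qquad K=k+\ell,\qquad g=z/K^7,\qquad q=K^{16}/z .
\]
We construct a randomized $3$-test that uses $O(z+K^{22})$ words. If $z<K^{16}$,
Algorithm~\ref{alg:layers} is such a test, so assume $K^{16}\le z<n$. Every point
has five independent coins, tossed when it arrives.
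\begin{center}
\begin{tabular}{c|ccccc}
coin & anchor & scout & mark & deputy & sample\\ \hline
probability of heads & $1/(100z)$ & $K^2/z$ & $K^3/z$ & $K^5/z$ & $q$
\end{tabular}
\end{center}
A point is \emph{sampled} if its sample coin is heads.

\subsection{The Algorithm}

The summary has three parts. The \emph{sketches} find a solution when there is
slack. The \emph{searches} store substitutes for optimum centers. The \emph{pivots}
count points exactly. An arriving point is handled first by the searches, then by
the pivots, and last by all sketches, including those it has just created.

\paragraph*{Sketches}
A sketch has a separated set $H$ of \emph{anchors}, a \emph{residue} $W$, and
possibly a \emph{special point} $c$. Only the sampled points of $W$ are stored.
Every point seen so far lies in
\begin{equation}\label{eq:sketch}
W\cup\bB(H,2\tau)\cup\bB(c,3\tau),
\end{equation}
where the last ball is empty if there is no special point. To maintain this, a new
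point outside $\bB(H,2\tau)\cup\bB(c,3\tau)$ is added to $W$, and it is also added
to $H$ if its anchor coin is heads. A sketch with more than $k$ anchors is deleted.
Initially there is only the \emph{base sketch}, which is empty and has no special
point. If the base sketch is deleted, we abort.

\paragraph*{Searches}
The third part will mark some points. A \emph{component} is the vertex set of a
connected component of the graph on the marked points in which neighbors are joined.
There is a search for every pair $(Q,h)$, where $Q$ is $\bot$ or a set that has been
a component at some time, and $h$ is $\bot$ or an anchor of the base sketch. The
search starts with the first point that arrives after $Q$ and $h$ both exist. Its
set $Q$ stays fixed even if the component grows.

A point $e$ \emph{qualifies} for the search $(Q,h)$ if
\[
\bigl(h=\bot\ \text{ or }\ d(e,h)\le\tau\bigr)\quad\text{and}\quad
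\bigl(Q=\bot\ \text{ or }\ |Q\cap\bB(e,3\tau)|\ge\ell\bigr).
\]
Each search has a list, initially empty. If $e$ qualifies and has no neighbor in
the list, we store $e$ in a set $Z$, the \emph{pool}, that all searches share. In
that case, $e$ also joins the list if its scout coin (when $Q=\bot$) or its deputy
coin (when $Q\ne\bot$) is heads. Members of lists with $Q=\bot$ are called
\emph{scouts}. If $e$ joins at least one list, we make one copy of the base sketch
and give the copy the special point $e$.

\paragraph*{Pivots}
This part stores a set $F$ of points. Some points of $F$ are marked, and a separated
set of marked points are pivots. A pivot $p$ with current component $Q$
\emph{accepts} a new point $e$ if
\begin{itemize}
\item[(A1)] $p$ is a neighbor of $e$,
\item[(A2)] $Q$ contains at least $\ell$ neighbors of $e$, and
\item[(A3)] every scout $c$ with $d(c,e)\le3\tau$ satisfies $d(c,Q)\le3\tau$.
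\end{itemize}
A pivot is \emph{heavy} once it has accepted more than $z$ points.
Algorithm~\ref{alg:pivots} gives the update; only points that reach
Line~\ref{line:accept} can be accepted. Several pivots may accept a point, but the
point is assigned to just one. The counter $\load(p)$ holds the number of points
assigned to $p$. As with a residue, we store only the sampled points of the set
$W_0$, which is initially empty. Note that the sketch created on
Line~\ref{line:fork} satisfies~\eqref{eq:sketch}.

\begin{algorithm}[ht]
\caption{Updating the pivots with a point $e$.}\label{alg:pivots}
\begin{algorithmic}[1]
\If{some heavy pivot is a neighbor of $e$}
  \State Assign $e$ to one such pivot and stop.
\EndIf
\State Add $e$ to $W_0$.
\State Increment the acceptance count of every pivot that accepts
$e$.\label{line:accept}
\If{some pivot accepts $e$}
  \State Assign $e$ to one such pivot and stop.
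\EndIf
\State Add $e$ to $F$.
\If{the mark coin of $e$ is heads}
  \State Mark $e$. If no pivot is a neighbor of $e$, make $e$ a pivot.
  \State Create a sketch with special point $e$, the heavy pivots as anchors, and
  residue $W_0$.\label{line:fork}
\EndIf
\end{algorithmic}
\end{algorithm}

At the end of the stream, a \emph{candidate} is a pair $(\Sigma,c)$, where either
$\Sigma$ is a surviving sketch with special point $c$, or $\Sigma$ is the base
sketch and $c\in Z$. Algorithm~\ref{alg:final} first tries exact counting and then
tries every candidate.

\begin{algorithm}[ht]
\caption{Postprocessing for the $3$-test.}\label{alg:final}
\begin{algorithmic}[1]
\For{each set $P$ of at most $k$ pivots}
  \State $z_P\gets z-\sum_{\text{pivots }p\notin P}\load(p)$.
  \State If $\textsc{Cover}(F\setminus\bB(P,2\tau),\,k-|P|,\,z_P)$ returns $S$,
  return $P\cup S$.
\EndFor
\For{each candidate $(\Sigma,c)$, where $\Sigma$ has anchors $H$ and residue $W$}
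  \State $T\gets\{c\}\cup(H\setminus\bB(c,\tau))$.
  \State $V\gets$ the sampled points of $W\setminus\bB(T,3\tau)$.
  \State If $\textsc{Cover}(V,\,k-|T|,\,\lfloor q(z-g/2)\rfloor)$ returns $S$,
  return $T\cup S$.
\EndFor
\State Abort.
\end{algorithmic}
\end{algorithm}

We analyze the algorithm with no limit on its memory, and impose the limit in
Theorem~\ref{thm:threetest}. Two independence properties will be important. The
sample coins affect nothing in the stream phase except which points of the residues
and of $W_0$ are stored. The scouts are determined by the anchor and scout coins
alone.

\subsection{Space Usage}

\begin{lemma}\label{lem:marks}
Let $\tau\ge\opt$. For any outcome of the coins with at most $3K^2$ scouts and with
$m$ marked outliers, at most $4K^3+2m$ points are marked.
\end{lemma}

\begin{proof}
The first $\ell$ marked points of each cluster account for at most $k\ell$ marks.
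Let $e$ be a later marked point of a cluster $C$. When $e$ arrives, the marked
points of $C$ lie in a single component $Q$, and (A2) holds for $Q$. No pivot
accepts $e$, so one of the following cases occurs.

\textbf{Case 1.} Some pivot in $Q$ is a neighbor of $e$. Then (A3) fails for some
scout $c$, so $e$ is the first marked point of $C\cap\bB(c,3\tau)$. This happens at
most once for each pair $(C,c)$, hence at most $3kK^2$ times.

\textbf{Case 2.} No pivot is a neighbor of $e$. Then the inlier $e$ becomes a pivot.
This happens at most $k$ times.

\textbf{Case 3.} Some pivot outside $Q$ is a neighbor of $e$. Then marking $e$
decreases the number of components. That number increases only when a pivot is
created, and there are at most $k+m$ pivots. So this happens at most $k+m$ times.

With the $m$ outliers, the total is at most $k\ell+3kK^2+2k+2m\le4K^3+2m$.
\end{proof}

\begin{lemma}\label{lem:space}
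Let $\tau\ge\opt$. With probability at least $0.99$, there are at most $3K^2$ scouts
and at most $8K^3$ marked points, and the algorithm uses $O(z+K^{22})$ words.
\end{lemma}

\begin{proof}
We use two consequences of the Chernoff bound for a coin with bias $p$.
\begin{itemize}
\item[(a)] A fixed set of at most $M$ points, where $pM\ge K^2$, has at most $2pM$
heads.
\item[(b)] If points are selected one by one, each before its coin is inspected,
then whenever the selected points have $t$ heads, their number is at most
$(2t+\ell)/p$.
\end{itemize}
Statement (a) fails with probability at most $e^{-K^2/3}$. If (b) fails, then for
some $M$ with $\ell/p<M\le n$ the first $M$ selected points have fewer than $pM/2$
heads, which has probability at most $ne^{-\ell/8}$. We apply these statements
$O(n^2)$ times, so all applications hold with probability at least $0.99$.

Lists are separated, so each has at most $k$ inliers. By (b), a search whose coin
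has bias $p$ sends at most $2K/p$ inliers to the pool. There are at most $k+1\le K$
searches with $Q=\bot$. They send at most $2z$ inliers to the pool and, by (a)
applied to $O$, produce at most $Kk+2K^2\le3K^2$ scouts.

By (a), at most $2K^3$ outliers are marked. Lemma~\ref{lem:marks} then bounds the
marked points by $8K^3$, and (b) gives $|F|\le17z$. Each mark creates one new set
that is a component, so there are at most $8K^4$ searches with $Q\ne\bot$. They send
at most $16z$ inliers to the pool, and at most $8K^4k+2K^5\le10K^5$ distinct points
join their lists. So $|Z|\le19z$, and all lists and sets $Q$ take $O(K^9)$ words.

By (b), the residue of a sketch gains $O(Kz)$ points after the sketch is created.
The base sketch and its $O(K^5)$ copies therefore have residues of size $O(Kz)$. A
pivot accepts at most $z+1$ points, so $|W_0|\le|F|+8K^3(z+1)$. The $O(K^3)$
sketches from Line~\ref{line:fork} thus have residues of size $O(K^3z)$. None of
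these sets depends on the sample coins. By (a), their samples take
$O(qK^6z)=O(K^{22})$ words in total.
\end{proof}

\subsection{Using the Slack}

Suppose $\tau\ge\opt$. Call a point $c$ \emph{rich} if $|O\cap\bB(c,3\tau)|\ge g$.
Call a candidate $(\Sigma,c)$ with anchors $H$ \emph{safe} if $H$ consists of
inliers and there is a cluster $C$ with
\[
C\subseteq\bB(c,3\tau)\qquad\text{and}\qquad H\cap C\subseteq\bB(c,\tau).
\]
These conditions let $c$ replace both the center of $C$ and the anchor in $C$, if
there is one. A candidate $(\Sigma,c)$ is \emph{winning} if it is safe and $c$ is
rich.

\begin{lemma}\label{lem:slack}
For every $\tau$, the probability that Algorithm~\ref{alg:final} returns a set of
cost more than $3\tau$ is at most $n^{-10}$. If $\tau\ge\opt$, the probability that
it aborts although a winning candidate exists is at most $0.01$.
\end{lemma}

\begin{proof}
Every point outside $F$ is assigned to a neighboring pivot. So a set returned by
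the first loop has cost at most $2\tau$.

Fix all coins except the sample coins. This fixes the residues of the at most
$2n+1$ sketches. Consider a residue $W$ and a solution $S'$ with
$|W\setminus\bB(S',3\tau)|>z$. By the Chernoff bound, the probability that at most
$q(z-g/2)$ points of this set are sampled is at most
$\exp(-qg^2/(8z))=e^{-K^2/8}$. The number of pairs $(W,S')$ is at most
$(2n+1)(n+1)^k\le e^{K^2/100}$. So, except with probability $n^{-10}$, a set
$T\cup S$ returned by the second loop covers all but $z$ points of $W$ within
$3\tau$. Moreover, $c\in T$ and every anchor is within $\tau$ of $T$.
By~\eqref{eq:sketch}, $T$ covers every point outside $W$ within $3\tau$. This proves
the first statement.

If $c$ is rich, then $|O\setminus\bB(c,3\tau)|\le z-g$. More than $q(z-g/2)$ of these
points are sampled with probability at most $\exp(-qg^2/(12z))=e^{-K^2/12}$. With
probability at least $0.99$, this happens for no rich point. In that case, let
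$(\Sigma,c)$ be winning, with cluster $C$. The points of $T\setminus\{c\}$ lie in
distinct clusters other than $C$, so $\bB(T,3\tau)$ contains $|T|$ whole clusters.
Hence $V$ consists of points from at most $k-|T|$ clusters and at most $q(z-g/2)$
outliers, and \textsc{Cover} succeeds on this candidate.
\end{proof}

The next lemma supplies safe candidates.

\begin{lemma}\label{lem:safe}
Let $\tau\ge\opt$, and suppose that no outlier has heads on its anchor coin. Then
the base sketch survives, and the following statements hold.
\begin{itemize}
\item[(i)] If the center $s$ of a cluster is in the pool, then $s$ and the base
sketch form a safe candidate.
\item[(ii)] Suppose the center $s$ of a cluster $C$ is not in the pool. Let $Q$ be
$\bot$, or a set with $|Q\cap\bB(s,3\tau)|\ge\ell$ that was a component at some time
before $s$ arrived. Then, before $s$ arrived, the list of some search $(Q,h)$
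contained a point $c$ that belongs to a safe candidate and satisfies
$C\subseteq\bB(c,3\tau)$.
\item[(iii)] If an inlier $x$ is marked at a time when all heavy pivots are inliers,
then $x$ belongs to a safe candidate.
\end{itemize}
\end{lemma}

\begin{proof}
If the initial anchors of a sketch are inliers, then its anchors always form a
separated set of inliers, and the sketch is never deleted. This applies to the base
sketch and its copies. Statement (i) follows, because the cluster of $s$ lies in
$\bB(s,\tau)$.

For (ii), let $h$ be the anchor of the base sketch that lies in $C$ just before $s$
arrives, or $\bot$ if there is none. Then $s$ qualifies for $(Q,h)$. Since $s$ is not
put in the pool, it has a neighbor $c$ in the list, and $C\subseteq\bB(c,3\tau)$.
Consider the copy of the base sketch made for $c$. Initially, it has no anchor in
$C$ except possibly $h$. If $h\ne\bot$, then $d(c,h)\le\tau$ because $c$ qualified.
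Later anchors lie outside $\bB(c,3\tau)$, hence outside $C$. So this copy and $c$
form a safe candidate.

For (iii), let $C\subseteq\bB(x,2\tau)$ be the cluster of $x$. No heavy pivot is a
neighbor of $x$ when $x$ is marked. So the sketch created on Line~\ref{line:fork}
has no anchor in $C$, and it never gains one. Its initial anchors are inliers by
assumption.
\end{proof}

\subsection{Exact Counting in the Absence of Slack}

We now show that, unless there is a winning candidate, no inlier is assigned to an
outlier. One would like to argue that a marked inlier that is not rich has few
outlier neighbors, so that none of them is likely to be marked. But which inliers
get marked may depend on the coins of the outliers. We remove this dependence by
comparing the algorithm with a run in which no outlier is marked.

\begin{lemma}[Dichotomy]\label{lem:dichotomy}
Let $\tau\ge\opt$. With probability at least $0.96$, the base sketch survives and at
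least one of the following holds: there is a winning candidate, or every inlier
outside $F$ is assigned to a pivot that is an inlier.
\end{lemma}

\begin{proof}
The \emph{shadow run} is the run with the same coins, except that the mark coins of
all outliers are set to tails. It has the same scouts as the real run at all times.
Let $X$ consist of the scouts and the points marked in the shadow run, and let
\[
Y=\bigcup_{x\in X,\ x\text{ not rich}}\bigl(O\cap\bB(x,3\tau)\bigr).
\]
Consider three events.
\begin{itemize}
\item[(G1)] No outlier has heads on its anchor coin.
\item[(G2)] No point of $Y$ has heads on its mark coin.
\item[(G3)] Every point that is within $3\tau$ of at least $\ell$ outliers with heads
on their mark coins is rich.
\end{itemize}
Event (G1) fails with probability at most $0.01$. Event (G3) fails with probability
at most $n(gK^3/z)^\ell=nK^{-4\ell}\le0.01$. By Lemma~\ref{lem:space}, there are at
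most $3K^2$ scouts with probability at least $0.99$. In that case,
Lemma~\ref{lem:marks} applied to the shadow run gives $|X|\le5K^3$, so
$|Y|\le5K^3g$. The scouts and $Y$ do not depend on the mark coins of the outliers,
so (G2) then fails with probability at most $5K^3g\cdot K^3/z=5/K\le0.01$. All three
events therefore hold with probability at least $0.96$.

Assume that they hold and that the real run ends with no winning candidate. We prove
by induction that the following invariants hold after each point.
\begin{itemize}
\item[(I1)] In the real run, no pivot that is an outlier has accepted an inlier.
\item[(I2)] The two runs have the same marked inliers.
\item[(I3)] In the real run, no marked outlier is a neighbor of a marked inlier.
\end{itemize}
Suppose that they have held at all times before the arrival of $e$. By (I3), each
component of the real run consists only of inliers or only of outliers. By (I2) and
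(I3), the inlier components and the inlier pivots have been the same in both runs.
By (I1), an outlier pivot has accepted at most $z$ points, so it is not heavy.
Whether a pivot accepts a point depends only on its component, the scouts, and the
heavy pivots. It follows, point by point, that the inlier pivots have accepted the
same points in both runs and that the heavy pivots are the same. In particular, $e$
reaches Line~\ref{line:accept} in both runs or in neither, and the same inlier
pivots accept it.

\emph{Proof of (I1).} Suppose that $e$ lies in a cluster $C$ with center $s$ and is
accepted by an outlier pivot. The component $Q$ of that pivot consists of marked
outliers. By (A2) and $d(s,e)\le\tau$, we have $|Q\cap\bB(s,3\tau)|\ge\ell$, so $s$
is rich by (G3). As there is no winning candidate, Lemma~\ref{lem:safe}(i) shows that
$s$ never enters the pool.

\textbf{Case 1.} The center $s$ arrives before $e$. Apply Lemma~\ref{lem:safe}(ii)
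with $\bot$. It gives a scout $c$ that is present when $e$ arrives, belongs to a safe
candidate, and satisfies $d(c,e)\le3\tau$. By (A3), some marked outlier in $Q$ is
within $3\tau$ of $c$. This outlier is not in $Y$, by (G2). Since $c\in X$, the point
$c$ is rich.

\textbf{Case 2.} The center $s$ is $e$ or arrives after $e$. Apply
Lemma~\ref{lem:safe}(ii) with the set $Q$. It gives a point $c$ that belongs to a
safe candidate and qualified for a search $(Q,h)$. Then
$|Q\cap\bB(c,3\tau)|\ge\ell$, so $c$ is rich by (G3).

In both cases there is a winning candidate, a contradiction.

\emph{Proof of (I2).} If $e$ is an inlier, then no outlier pivot accepts it, so it
enters $F$ in both runs or in neither. Its mark coin is the same in both.

\emph{Proof of (I3).} Suppose that, after $e$ is processed, a marked inlier $x$ has a
marked outlier as a neighbor. By (I2), $x\in X$, so $x$ is rich by (G2). All heavy
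pivots were inliers when $x$ was marked. By Lemma~\ref{lem:safe}(iii), $x$ belongs to
a winning candidate, a contradiction.

This completes the induction. An inlier outside $F$ is assigned to a heavy pivot or
to a pivot that accepts it. By (I1), that pivot is an inlier in either case.
\end{proof}

\begin{theorem}\label{thm:threetest}
There is a randomized $3$-test that uses $O(z+(k+\log n)^{22})$ words. Its update
time is polynomial, and its postprocessing takes time
$(k+\log n)^{O(k)}z^{O(1)}$.
\end{theorem}

\begin{proof}
Run the algorithm above, and abort as soon as one of the bounds in
Lemma~\ref{lem:space} is exceeded. There are then at most $8K^3$ pivots, which gives
the time bound. Lemma~\ref{lem:slack} gives (T1).

Let $\tau\ge\opt$. With probability at least $0.94$, none of the failure events in
Lemmas~\ref{lem:space} and~\ref{lem:dichotomy}, or in the second statement of
Lemma~\ref{lem:slack}, occurs. If there is a winning candidate, we then return a
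solution. Otherwise, let $P$ be the set of inlier pivots. Only outliers are assigned
to the other pivots, so $|F\cap O|\le z_P$. Since $P$ is separated, $\bB(P,2\tau)$
contains $|P|$ whole clusters. By Lemma~\ref{lem:cover}, the first loop of
Algorithm~\ref{alg:final} succeeds on $P$. This proves (T2).
\end{proof}

\section{Handling the Guesses}\label{sec:guess}

We remove the guess by the stream-strapping method of Guha~\cite{Guh09}; see
also~\cite{MK08,Kal19}. Passing a small weighted set from one guess to the next lets
us use both tests as black boxes. Let $\Delta$ be the aspect ratio of the input. The
algorithm does not need to know it.

\begin{lemma}\label{lem:guess}
Let $\alpha\in\{2,3\}$ and $1/n\le\eps\le1/12$. An $\alpha$-test that uses $M$ words
yields a one-pass $(\alpha+O(\eps))$-approximation that uses
$O((M+k+z)\log(1/\eps)/\eps)$ words and runs the test $O(\log(\Delta/\eps)/\eps)$
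times. It is deterministic if the test is, and otherwise it succeeds with
probability at least $3/4$.
\end{lemma}

\begin{proof}
Buffer the first $k+z+1$ points, and let $R$ be half the least distance among them.
Two of them share an optimum center, so $R\le\opt$. Let
$\beta=\lceil\log_{1+\eps}(1/\eps)\rceil$. For $j=0,\dots,\beta-1$, start an
\emph{instance} with guess $R(1+\eps)^j$ on the whole stream.

An instance with guess $\tau$ runs the test with fresh coins. Whether or not the test
has aborted, the instance also maintains a weighted separated set $N$. A point adds
$1$ to the weight of its first neighbor in $N$, or joins $N$ with weight $1$ if it
has no such neighbor. An instance may be replaced by its \emph{child}, which has
guess $\tau'=(1+\eps)^\beta\tau\ge\tau/\eps$. The child first reads $N$, with each
point repeated according to its weight, and then reads the rest of the stream.

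After an instance has read what it inherits, and after each further point, we replace
it if $|N|>k+z$. Thus $|N|\le k+z+1$ at all times. At the end of the stream, an
instance returns $N$ if $|N|\le k$. Otherwise it returns the output of its test, or
is replaced if the test aborted. Each of the $\beta$ chains of instances therefore
returns a solution, at the latest when its guess exceeds the diameter of $E$. We
output the solution with the smallest guess.

An instance created after the end of the stream has its whole input in memory, in
weighted form. It checks the cost of the test's output and treats a violation of (T1)
as an abort. So only $\beta$ runs of the test can contribute a wrong answer, and this
happens with probability at most $\beta n^{-10}\le0.01$.

The input of an instance with guess $\tau$ is obtained from the stream by moving each
point a distance of at most $3\eps\tau$. Indeed, if this holds for an instance, then
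the displacement for its child is at most $3\eps\tau+2\tau\le3\eps\tau'$. Hence a
solution returned for guess $\tau$ has cost at most $(\alpha+3\eps)\tau$ on $E$, and
the moved stream has optimum cost at most $\opt+6\eps\tau$.

Let $\tau^*$ be the least number $R(1+\eps)^j$, with $j\ge0$, that is at least
$\opt/(1-6\eps)$. Then $\tau^*\le(1+O(\eps))\opt$. The chain to which $\tau^*$ belongs
either returns for a smaller guess or reaches $\tau^*$. In the latter case, the moved
stream has optimum cost at most $\tau^*$, so $|N|$ never exceeds $k+z$. This stream
does not depend on any coins, so (T2) applies to it. The lemma follows.
\end{proof}

If $\eps<1/n$, we can afford to store the stream and run Algorithm~\ref{alg:layers}
with every pairwise distance as the guess. Rescaling $\eps$ and using
Theorems~\ref{thm:twotest} and~\ref{thm:threetest}, we obtain the main results.

\begin{theorem}\label{thm:two}
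For $0<\eps\le1/2$, there is a deterministic polynomial-time one-pass
$(2+\eps)$-approximation for $k$-center with $z$ outliers that uses
$O(kz\log(1/\eps)/\eps)$ words.
\end{theorem}

\begin{theorem}\label{thm:three}
For $0<\eps\le1/2$, there is a randomized one-pass algorithm for $k$-center with $z$
outliers that returns a $(3+\eps)$-approximation with probability at least $3/4$ and
uses $O\bigl((z+(k+\log n)^{22})\log(1/\eps)/\eps\bigr)$ words.
\end{theorem}

\appendix

\section{An Implementation of the Offline Step}\label{sec:offline}

We follow the round-or-cut scheme of Chakrabarty and Negahbani~\cite{CN18}, which
filters the points greedily in an order given by a fractional solution, as
in~\cite{CGK16,HPST17}. To keep the working space linear, we replace the ellipsoid
method by perceptron updates and use the convergence argument of
Novikoff~\cite{Nov62}.

\begin{algorithm}[ht]
\caption{$\textsc{Cover}(F,k',z')$ for $k',z'\ge0$.}\label{alg:cover}
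\begin{algorithmic}[1]
\State $m\gets|F|$, and $a(v)\gets0$ for all $v\in F$.
\For{$m^3+1$ rounds}
  \State $I\gets\emptyset$.
  \For{each $u\in F$ in nondecreasing order of $a(u)$}
    \State If $u$ has no neighbor in $I$, add $u$ to $I$.
    \State Let $\pi(u)$ be a neighbor of $u$ in $I$.
  \EndFor
  \State $w(v)\gets|\pi^{-1}(v)|$ for all $v\in F$.
  \State Let $S$ consist of the $\min(k',|I|)$ points of $I$ with the largest $w$.
  \State If $w(S)\ge m-z'$, return $S$.
  \State $a(v)\gets a(v)+w(v)-1$ for all $v\in F$.
\EndFor
\State Fail.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Algorithm~\ref{alg:cover} takes $O(m^5)$ time and stores $O(m)$ integers of
polynomial magnitude. A returned set $S$ covers $w(S)\ge m-z'$ points within $2\tau$,
as required.

Now let $F$ be the union of a set $O'$ of at most $z'$ points and at most $k'$ sets of
mutual neighbors. Consider a round that does not return. Since $I$ is separated,
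$|I\setminus O'|\le k'$, and so $w(I\setminus O')\le w(S)\le m-z'-1$. The vector $w$ is
supported on $I$ and sums to $m$. Hence $w(O')\ge z'+1\ge|O'|+1$, and the round
increases $a(O')=\sum_{v\in O'}a(v)$ by at least $1$.

On the other hand, $\pi(u)$ is scanned no later than $u$. So, before the update,
\[
\langle a,w-\mathbf 1\rangle=\sum_{u\in F}\bigl(a(\pi(u))-a(u)\bigr)\le0 .
\]
Also $\|w-\mathbf 1\|_2^2=\|w\|_2^2-m\le m^2$. The round therefore increases
$\|a\|_2^2$ by at most $m^2$. After $t$ such rounds, the Cauchy--Schwarz inequality
gives
\[
t\le a(O')\le\sqrt m\,\|a\|_2\le\sqrt{m^3t},
\]
so $t\le m^3$. One of the $m^3+1$ rounds must return.
\end{proof}

\end{document}
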